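\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\dTX}{\dot T^*X}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Irr}{Irr}
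\DeclareMathOperator{\Kos}{Kos}
\newcommand{\RHom}{\mathbb R\mathcal Hom}

\begin{document}

\title{Propagation of regularity between lagrangian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We show that a holonomic microdifferential module has the same slopes along all
lagrangian manifolds through a generic point of its characteristic variety, so that
one such manifold detects regularity. We then prove that regularity along the
lagrangian leaves of an involutive manifold extends to all its lagrangian
submanifolds, under a generic transversality condition on the irregular part of the
characteristic variety. For an involutive hypersurface, this condition is necessary
and sufficient.

{\def\thefootnote{\relax}
\footnote{{\it Mathematics Subject Classification}: 35A27, 32C38.\newline
{\it Key words}: D-modules, microdifferential systems, regularity, slopes.}}

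\section*{Introduction}

M. Granger asked whether a holonomic $\cD_X$-module which is regular along all the
hyperplanes containing a linear subspace must be regular along that subspace.
Microlocally, this amounts to asking whether regularity along the points of a
submanifold $Y$ implies regularity along $Y$. In both cases an involutive
submanifold $\Sigma$ of the cotangent bundle is foliated by lagrangian leaves, and
one wants to pass from the leaves to another lagrangian submanifold of $\Sigma$, its
degeneracy locus.

Laurent \cite{L18} obtained two positive results. A holonomic microdifferential
module which is regular along every leaf of a lagrangian foliation of an open set is
regular. Consequently, the answer to Granger's question is affirmative when the
characteristic variety is contained in $\Sigma$. He also gave a counterexample on a
surface, where this inclusion fails. We strengthen both positive results.

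Our first result removes the foliation. We define an explicit hypersurface $T$ in
the smooth part of the characteristic variety. Let $p$ be a smooth point outside
$T$, and let $L$ be any lagrangian manifold through $p$, whatever its contact with
the characteristic variety. Then the slopes along $L$ at $p$ are exactly the generic
slopes of the module (theorem \ref{thm:one}). So regularity can be tested with one
manifold, at one point of each component.

Our second result allows components of the characteristic variety outside $\Sigma$.
Regular components may be arbitrary. For an irregular component
$V\not\subset\Sigma$, we ask only that each component of $V\cap\Sigma$ be
generically finite over the space of bicharacteristics. Regularity along the leaves
then implies regularity along every lagrangian submanifold of $\Sigma$ (theorem
\ref{thm:main}). The module itself need not be regular near the degeneracy locus, as
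it is under Laurent's hypothesis. For example, $V$ may be the conormal to a
submanifold tangent to $Y$, provided that the two are transversal at the generic
points of their intersection.

When $\Sigma$ is a hypersurface, as for the hyperplanes through a point or for the
points of a hypersurface, we prove the converse. Whenever the condition fails, there
is locally a module which is regular along the leaves but not along some other
lagrangian submanifold of $\Sigma$ (theorem \ref{thm:iff}). In higher codimension
the condition is sufficient but not necessary, and we do not obtain an exact
criterion.

The proof of the first result adapts Andr\'e's study of formal connections with
parameters \cite{An}. Earlier Gevrey versions of the theory of Kashiwara and
Kawa{\"\i}, concerning upper bounds for the irregularity, are due to Honda
\cite{Ho}. For the second result, we compare the restrictions to $\Sigma$ of the
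module and of its regular part, by means of the Hartogs theorem of Kashiwara and
Kawa{\"\i} \cite{KK81}. The modules used for the converse are modelled on Laurent's
counterexample.

Sections 1 and 2 collect definitions and known results. Section 3 treats a single
lagrangian manifold. Section 4 contains two lemmas about generic points, which are
used in section 5 to prove the propagation theorem. Applications are given in section
6, and the converse is proved in section 7.

\section{Regularity and slopes}

Let $X$ be a complex manifold of dimension $n$ and $\pi:\dTX\to X$ its cotangent
bundle with the zero section removed. All subsets of $\dTX$ will be conic. A
{\sl lagrangian manifold} is a conic lagrangian submanifold of an open subset of
$\dTX$. A property holds {\sl at} $p$ if it holds near $p$. It holds {\sl at generic
points} if it holds outside a nowhere dense analytic subset.

We write $\cE_X$ and $\cE^\infty_X$ for the sheaves of microdifferential operators
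of finite and infinite order \cite{SKK}, and $F_\bullet$ for the filtration by the
order. For a coherent $\cE_X$-module $\cM$, we write $\Ch(\cM)$ for its support and
put $\cM^\infty=\cE_X^\infty\otimes_{\cE_X}\cM$.

Let $L$ be a lagrangian manifold. The following constructions are invariant under
quantized canonical transformations \cite{L87}, so we may take coordinates
$(x_1,\dots,x_{n-1},t)$ in which $L=\{t=0,\ \xi=0\}$. Put
$$\nabla_0=-D_tt,\qquad \nabla_i=D_{x_i}\quad(1\le i\le n-1).$$
The term $V_k\cE_X$ of the V-filtration consists of the finite sums of operators
$\nabla^\alpha R$ with $R\in F_k\cE_X$. The graded ring is a ring of differential
operators on $L$, in which $\vartheta=\nabla_0$ gives the Euler vector field. We
denote by $\theta$ the symbol of this vector field, a function on $T^*L$.

\begin{defin}\label{def:reg}
A holonomic $\cE_X$-module is {\sl regular along} $L$ if each of its sections is
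locally annihilated by an operator $\vartheta^N+P+Q$ with $P\in V_0\cap F_{N-1}$ and
$Q\in V_{-1}\cap F_N$.
\end{defin}

The bigraded module of a good bifiltration for $(V,F)$ has a support
$\Ch_L^{\infty,1}(\cM)\subset T^*L$. Next, let $\lambda\in(0,1)$ be rational, and
give $\nabla^\alpha R$ the weight $\lambda|\alpha|+\operatorname{ord}R$. The graded
ring of this filtration is commutative, and a good filtration of $\cM$ defines a
variety $\Ch_L^\lambda(\cM)\subset T^*L$. This is Laurent's microcharacteristic
variety of type $r=1/\lambda$. We say that $\lambda$ is a {\sl slope} of $\cM$ along
$L$ at $p$ if there is no neighborhood of $p$ over which $\theta$ vanishes
identically on $\Ch^\lambda_L(\cM)$.

\begin{thm}[\cite{L87}, \cite{LM}; see also {\cite[\S3]{L15}}]\label{thm:LM}
Let $\cM$ be holonomic.
\begin{enumerate}
\item The varieties $\Ch_L^\lambda(\cM)$ are lagrangian. Locally there are finitely
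many slopes, and $\Ch^\lambda_L(\cM)$ is constant on any interval containing no
slope.
\item Each of the following is equivalent to the regularity of $\cM$ along $L$:
there is no slope; $\theta$ vanishes on $\Ch_L^{\infty,1}(\cM)$;
$\Ch_L^{\infty,1}(\cM)$ is lagrangian; $\RHom_{\cE_X}(\cM,\cS^\infty/\cS)=0$, where
$\cS$ is any given simple holonomic module with support $L$.
\end{enumerate}
\end{thm}

In particular, the points of $L$ at which $\cM$ is not regular along $L$ form a
closed analytic subset.

The same statements hold for a $\cD_X$-module $\cN$ and a submanifold
$B=\{t_1=\dots=t_q=0\}$, with Kashiwara's V-filtration and
$\vartheta=\sum t_iD_{t_i}$. Since the Euler field vanishes on the zero section,
$\cN$ is regular along $B$ if and only if $\cE_X\otimes_{\cD_X}\cN$ is regular along
$T^*_BX\cap\dTX$. For a smooth hypersurface $H$, regularity along $H$ is also
equivalent \cite{LM} to the vanishing of Mebkhout's constructible complex \cite{Me}
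$$\Irr_H(\cN)=\RHom_{\cD_X}(\cN(*H),\cO_X)|_H.$$

If $P=(P_1,\dots,P_k)$ are commuting operators acting on $\cF$, we denote by
$\Kos(P;\cF)$ their Koszul complex, placed in degrees $-k,\dots,0$.

\begin{cor}\label{cor:kos}
Let $P_1,\dots,P_n$ be commuting microdifferential operators whose principal symbols
generate the ideal of $L$. A holonomic module $\cM$ is regular along $L$ if and only
if $\Kos(P;\cM^\infty/\cM)$ is acyclic.
\end{cor}

\begin{proof}
The right module $\cS=\cE_X/\sum P_i\cE_X$ is simple holonomic. If
$\cM^*=\mathcal Ext^n_{\cE_X}(\cM,\cE_X)$, then
$$\Kos(P;\cM^\infty/\cM)\simeq
\cS\otimes^{\mathbb L}(\cE_X^\infty/\cE_X)\otimes^{\mathbb L}\cM\simeq
\RHom(\cM^*,\cS^\infty/\cS)[n].$$
For suitable good filtrations, $\gr\cM^*$ is a subquotient of
$\mathcal Ext^n(\gr\cM,\gr\cE_X)$. By biduality, $\cM$ and $\cM^*$ therefore have
the same slopes. Now apply theorem \ref{thm:LM} to $\cM^*$.
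\end{proof}

\section{Regular holonomic modules}

An irreducible component of $\Ch(\cM)$ is {\sl regular} if $\cM$ is regular along it
at its generic points, and {\sl irregular} otherwise. We denote by
$\Ch^{\rm irr}(\cM)$ the union of the irregular components. The module is
{\sl regular} where $\Ch^{\rm irr}(\cM)$ is empty. A lagrangian variety is in
{\sl generic position} at $p$ if, near $p$, it meets the fiber of $\pi$ through $p$
only along $\C^*p$.

\begin{thm}[Kashiwara--Kawa{\"\i}]\label{thm:KK}
Let $\cM$ be a holonomic $\cE_X$-module.
\begin{enumerate}
\item If $\cM$ is regular, it is regular along every lagrangian manifold.
\item The sheaf $\cM^\infty$ contains a canonical regular holonomic submodule
$\cM_{\rm reg}$ such that $\cM_{\rm reg}^\infty=\cM^\infty$. It coincides with $\cM$
wherever $\cM$ is regular.
\item If $Z$ is a closed analytic subset, then $\cH^j_Z(\cM^\infty/\cM)=0$ for
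$j<n-\dim Z$.
\item If $\Ch(\cM)$ is in generic position at $p$, there is a holonomic
$\cD_X$-module $\cN$ near $\pi(p)$ such that $\cE_X\otimes_{\cD_X}\cN\simeq\cM$ near
$p$ and $\cN_{\pi(p)}\simeq\cM_p$.
\end{enumerate}
\end{thm}

The first assertion is \cite[Theorem 4.1.1]{KK80}. For the others, see
\cite{KK81}: \S I.3 and Theorem 5.2.1 for (2), Theorem 1.2.2 for (3), and \S V.1 for
(4). The form of (4) used here is also \cite[Theorem 2.2]{KV}.

We shall need to reach generic position without changing the cotangent coordinates.
Near $p=(0;dt)$, put $v=-\xi/\tau$.

\begin{lem}\label{lem:shear}
Let $V$ be a lagrangian variety through $p$. For a generic symmetric matrix $C$, the
canonical transformation
$$(x,t;\xi,\tau)\longmapsto
\bigl(x+Cv,\ t+\tfrac12\langle Cv,v\rangle;\ \xi,\tau\bigr)$$
puts $V$ in generic position at $p$. If $V$ is smooth, its image is the conormal to
a smooth hypersurface.
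\end{lem}

\begin{proof}
On $V$ we have $dt=v\,dx$. So the map $(x,v):V/\C^*\to\C^{2n-2}$ is finite near $p$,
and is an immersion if $V$ is smooth. The projectivized tangent cone to its image
has dimension $n-2$ in $\mathbb P^{2n-3}$. The symplectic group acts transitively on
this projective space. Hence a generic lagrangian subspace $\{x+Cv=0\}$ meets the
tangent cone only at the origin.
\end{proof}

This transformation fixes each point of $\{\xi=0\}$. It can be quantized so as to
fix the $D_{x_i}$ and $D_t$.

We shall also use the following consequence of the existence of Whitney
stratifications. If $V\subset T^*X$ is a closed conic isotropic variety and $S$ is a
submanifold of $X$, then
\begin{equation}\label{eq:whit}
V\cap T^*_aX\subset T^*_SX\qquad\text{for generic }a\in S.
\end{equation}

\section{Regularity along a single lagrangian manifold}

Let $\cM$ be holonomic and let $\Lambda$ be the smooth part of $\Ch(\cM)$. The
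variety $\Ch^\lambda_\Lambda(\cM)$ has dimension $n$ and is algebraic along the
fibers, so its generic fiber over $\Lambda$ is finite. On each connected component
of $\Lambda$, let $\chi_\lambda$ be the monic polynomial whose roots, all simple,
are the non-zero values of $\theta$ on the generic fiber. Its coefficients are
meromorphic functions on $\Lambda$. We call $\lambda$ a {\sl generic slope} of the
component if $\chi_\lambda\ne1$. By theorem \ref{thm:LM}, a component is regular
exactly when it has no generic slope.

Let $T\subset\Lambda$ be the union, over the generic slopes, of the polar sets of
the coefficients of $\chi_\lambda$ and of the zero sets of $\chi_\lambda(0)$. It is
a hypersurface of $\Lambda$, possibly empty.

\begin{thm}\label{thm:one}
Let $p\in\Lambda\setminus T$, and let $L$ be any lagrangian manifold containing $p$.
The slopes of $\cM$ along $L$ at $p$ are exactly the generic slopes of the component
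of $\Ch(\cM)$ through $p$.
\end{thm}

By lemma \ref{lem:shear}, we may assume that $p=(0;dt)$, that
$\Lambda=\{t=0,\ \xi=0\}$, and that $L$ is the conormal to $\{t=\psi(x)\}$, where
$\psi(0)=0$ and $d\psi(0)=0$. We first restate the problem in terms of formal
connections.

Put $\cO=\C\{x\}$, $z=\tau^{-1/e}$, $K^\circ=\cO[[z]]$ and $K=K^\circ[z^{-1}]$. The
integer $e$ is a common denominator of the rational numbers under consideration. A
{\sl connection} is a finitely generated $K$-module $E$ with commuting operators
$\nabla_0,\dots,\nabla_{n-1}$ which satisfy the Leibniz rule for
$\tau\partial_\tau,\partial_{x_1},\dots,\partial_{x_{n-1}}$. Such a module is
projective: its Fitting ideals are stable under the $\partial_{x_i}$, and so are
equal to $0$ or $K$, as one sees on leading coefficients. A {\sl lattice} is a
finitely generated $K^\circ$-submodule $E_0$ with $KE_0=E$.

Let $B_\lambda$ be the ring generated by $K^\circ$ and the
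$\tau^{-\lambda}\nabla_i$. For $\lambda>0$ put
$$\gr^\lambda E=B_\lambda E_0/zB_\lambda E_0.$$
This is a finitely generated module over $B_\lambda/zB_\lambda=\cO[x^*,\theta]$,
where $\theta$ is the class of $\tau^{-\lambda}\nabla_0$. Its support does not
depend on $E_0$. We denote by $E^\psi$ the module $E$ with the connection
$\nabla+d(\tau\psi)$.

Let $M_0$ be a finitely generated $F_0\cE_{X,p}$-submodule which generates $\cM_p$.
By the division theorem, $M_0$ is finite over the commutative ring of operators of
order $\le0$ in $(x,D_t)$. Writing $\tau=D_t$ and extending scalars to $K^\circ$, we
get a connection $E$ with a lattice. The filtration of weight $\lambda$ generated by
$M_0$ consists of the sums of the $\nabla^\alpha D_t^jM_0$ with $j+\lambda|\alpha|$
bounded. Each of its terms contains some $D_t^jM_0$, so its graded module is
unchanged by $D_t^{-1}$-adic completion. Hence the germ of
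$\Ch^\lambda_\Lambda(\cM)\cap\{\tau=1\}$ over $p$ is the support of $\gr^\lambda E$.

The change of variable $t\mapsto t-\psi(x)$ replaces $E$ by $E^\psi$. Therefore
$\lambda$ is a slope of $\cM$ along $L$ at $p$ if and only if $\theta$ is not
nilpotent on $\gr^\lambda E^\psi$.

\begin{lem}\label{lem:twist}
Let $0<\lambda<1$, and let $E\ne0$ be a connection with a $B_\lambda$-stable lattice
$E_0$. Then $\gr^\lambda E^\psi\ne0$. If $\chi\in\cO[\theta]$ annihilates
$E_0/zE_0$, then $\chi$ is nilpotent on $\gr^\lambda E^\psi$.
\end{lem}

\begin{proof}
The trivial connection $K$ comes from a simple holonomic module on $\Lambda$. This
module is regular along $L$ by theorem \ref{thm:KK}(1). Hence, if
$J=B_\lambda\cdot1\subset K^\psi$, then $\theta$ is nilpotent on $J/zJ$, and the
support of $J/zJ$ does not depend on $\lambda$. For $\lambda=1/2$ we have
$J\subset K^\circ[\tau^{1/2}x]\neq K$, because $\psi$ and $d\psi$ vanish at $0$. So
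$J\ne K$ for every $\lambda$.

In $E^\psi=E\otimes_KK^\psi$, the Leibniz rule and induction on the order give
$B_\lambda E_0=JE_0$. Thus $\gr^\lambda E^\psi$ is a quotient of
$(E_0/zE_0)\otimes_\cO(J/zJ)$, on which $\theta$ acts as
$\theta\otimes1+1\otimes\theta$. The two terms commute and the second is nilpotent.
This proves the assertion on $\chi$.

If $\gr^\lambda E^\psi=0$, then $JE_0=E$. As $E$ is projective and non-zero, there
are finitely many $K$-linear forms $\ell_i$ on $E$ with $\sum\ell_i(E)=K$. They send
$E_0$ into $z^{-c}K^\circ$ for some $c$. So $K\subset z^{-c}J$, a contradiction.
\end{proof}

The next lemma follows the argument of \cite[\S3]{An}.

\begin{lem}\label{lem:split}
If $p\notin T$, the connection attached to $\cM$ splits as
$E=E^0\oplus\bigoplus_\mu E^\mu$, where $\mu$ runs over the generic slopes. The
summand $E^0$ has a $B_0$-stable lattice. Each $E^\mu$ is non-zero and has a
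$B_\mu$-stable lattice whose reduction modulo $z$ is annihilated by a power of
$\chi_\mu$.
\end{lem}

\begin{proof}
Let $k$ be the field of fractions of $\cO$, and let $E_k=k((z))\otimes_KE$. By the
Turrittin--Levelt theorem \cite[\S\S2.3--2.5]{An}, $E_k$ is a direct sum of
connections $E_k^\mu$, $\mu\ge0$, with the following properties. Each $E_k^\mu$ has
a $k[[z]]$-lattice stable under all the $\tau^{-\mu}\nabla_i$, and for $\mu>0$ the
operator $\tau^{-\mu}\nabla_0$ is invertible on its reduction. We have $\mu<1$,
because $t$ is nilpotent on $M_0/D_t^{-1}M_0$.

In $\gr^\lambda E_k=k\otimes_\cO\gr^\lambda E$, the summands with $\mu>\lambda$
contribute nothing, and those with $\mu<\lambda$ contribute only to $\theta=0$. So
the positive $\mu$ which occur are the generic slopes, and the eigenvalues of
$\tau^{-\mu}\nabla_0$ on the reduction of the lattice of $E^\mu_k$ are the roots of
$\chi_\mu$.

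Let $\mu$ be the largest exponent which occurs. Let $N'$ be the lattice of
$E_k^\mu$, and $N''$ the sum of the other lattices. Put $E_0=E\cap(N'\oplus N'')$.
Embedding $E$ as a direct summand of a free module shows that $E_0$ is finitely
generated. So it is a $B_\mu$-stable lattice. If $\mu=0$, we are done.

If $\mu>0$, the $\cO$-linear operator $A=\tau^{-\mu}\nabla_0$ acts on
$$E_0/z^jE_0\subset N'/z^jN'\oplus N''/z^jN'',$$
where it is annihilated by a power of $\theta\chi_\mu(\theta)$. Since $p\notin T$,
the polynomials $\theta$ and $\chi_\mu$ belong to $\cO[\theta]$ and generate the
unit ideal. Hence $E_0/z^jE_0$ splits into a part where $A$ is invertible and a part
where $A$ is nilpotent. These parts lie in $N'/z^jN'$ and $N''/z^jN''$ respectively.
Passing to the limit over $j$ gives $E_0=(E\cap N')\oplus(E\cap N'')$. This splits
off $E^\mu$, and we conclude by induction on the rank.
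\end{proof}

\begin{proof}[Proof of theorem \ref{thm:one}]
Fix $\lambda\in(0,1)$, and consider a summand $E^\mu\ne0$, $\mu\ge0$, with its
lattice $E_0$.

If $\lambda>\mu$, then $E_0$ is $B_\lambda$-stable and $\theta$ annihilates
$E_0/zE_0$. By lemma \ref{lem:twist}, $\theta$ is nilpotent on
$\gr^\lambda(E^\mu)^\psi$.

If $\lambda=\mu$, the same lemma shows that this module is non-zero and that
$\chi_\mu$ is nilpotent on it. As $\chi_\mu(0)$ is a unit, $\theta$ is invertible on
it.

If $\lambda<\mu$, the invertibility just proved gives, in $(E^\mu)^\psi$,
$$E_0\subset\tau^{-\mu}\nabla_0B_\mu E_0+zB_\mu E_0\subset zB_\lambda E_0 .$$
So $\gr^\lambda(E^\mu)^\psi=0$.

Thus $\theta$ fails to be nilpotent on $\gr^\lambda E^\psi$ exactly when $\lambda$
is a generic slope.
\end{proof}

\begin{cor}\label{cor:one}
An irreducible component of $\Ch(\cM)$ is regular as soon as $\cM$ is regular along
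one lagrangian manifold at one of its points in $\Lambda\setminus T$. If this holds
for every component, then $\cM$ is regular.
\end{cor}

This contains \cite[Theorem 4.2]{L18}, since the leaves of a foliation pass through
every point.

\section{Two lemmas at generic points}

The first lemma compares regularity along a submanifold with regularity along its
points.

\begin{lem}\label{lem:slice}
Let $B$ be a submanifold of $X$ and $L=T^*_BX\cap\dTX$. Let $W$ be a submanifold of
$L$ such that $\pi:W\to B$ is a submersion. Let $\cM$ be a holonomic module near $W$
which is regular along $L$ at the points of $L\setminus W$. For $p$ in a dense open
subset of $W$, the module $\cM$ is regular along $L$ at $p$ if and only if it is
regular along $T^*_{\pi(p)}X$ at $p$.
\end{lem}

\begin{proof}
We may assume $W\subset\Ch(\cM)$. Take coordinates $(x,t)$ with $B=\{t=0\}$, and put
$X_c=\{x=c\}$. Consider the isotropic variety
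$$\Ch(\cM)\cap\{(x,0;\xi,\tau)\mid (x,0;0,\tau)\in W\}.$$
A component through a generic point of $W$ contains $W$, so it projects generically
submersively to $B$. The form $\xi\,dx$ vanishes on it, hence so does $\xi$. This
variety therefore coincides with $W$ near a generic point $p$. In particular $X_c$,
where $c=x(p)$, is non characteristic for $\cM$ at $p$.

After restriction to a small neighborhood of $p$, the inverse image $\cM_c$ on $X_c$
is holonomic. Moreover, $\Kos(x-c;\cM)$ and $\Kos(x-c;\cM^\infty)$ compute $\cM_c$
and $\cM_c^\infty$ \cite[Ch. II, Theorem 3.5.3]{SKK}. Corollary \ref{cor:kos} for
the operators $(x-c,t)$ gives:
\begin{equation}\label{eq:cauchy}
\cM\text{ is regular along }T^*_cX\iff\cM_c\text{ is regular along }T^*_cX_c ,
\end{equation}
at $p$ and at its image respectively. The same holds at nearby points of $W$.

By lemma \ref{lem:shear}, a quantized canonical transformation in the variables $t$
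alone sends $L$ to the conormal of a hypersurface $H$, and puts $\Ch(\cM_c)$ in
generic position. As $X_c$ is non characteristic, $\Ch(\cM)$ is then in generic
position too. Let $\cN$ be the $\cD_X$-module given by theorem \ref{thm:KK}(4). The
manifold $W$ is the cone over a submanifold $S$ of $H$, on which $x$ is a
submersion.

Let $a$ be a generic point of $S$, and now let $c=x(a)$. By (\ref{eq:whit}), the
fibers over $a$ of $\Ch(\cN)$ and $\Ch(\cN(*H))$ lie in $T^*_SX$. Hence $X_c$ is non
characteristic for both modules near $a$. For the same reason, the point of $W$ over
$a$ is the only point of $\Ch(\cN)$ with its image in $T^*X_c$. So $\cM_c$ is there
the microlocalization of the restriction $\cN_c$. By the
Cauchy--Kowalevski--Kashiwara theorem,
$$\Irr_H(\cN)|_{H\cap X_c}\simeq\Irr_{H\cap X_c}(\cN_c).$$
The complex $\Irr_H(\cN)$ is supported by $S$, and its cohomology is locally
constant on $S$ near the generic point $a$. Therefore it vanishes near $a$ if and
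only if $\Irr_{H\cap X_c}(\cN_c)$ does. Together with (\ref{eq:cauchy}), this proves
the lemma.
\end{proof}

The second lemma is a regularity statement for a local Gauss--Manin system. It uses
the finiteness theorem of Houzel--Schapira and Schapira--Schneiders (\cite{HS},
\cite[Part I, \S4]{SS}) in the following form. Let $X=\C^q\times X'$, let
$U\subset\C^q$ be a ball and let $a'\in X'$. Let $\cL$ be a $\cD_{X/X'}$-module with
a good filtration near $\overline U\times\{a'\}$. Suppose that its relative
characteristic variety contains no non-zero conormal vector to $\partial U$ over
$a'$. Then the hypercohomology on $\overline U\times\{a'\}$ of the relative de Rham
complex of $\cL$ is finitely generated over $\cO_{X',a'}$.

\begin{lem}\label{lem:GM}
Let $w$ be the coordinates of $\C^q$ and $(y,s)$ those of $X'$. Let $H=\{s=0\}$, and
let $S\subset H$ be a submanifold on which $y$ is a system of coordinates. Let $u$
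be a section of a holonomic $\cD_X$-module $\cN$ which is regular along $H$. For
generic $a=(w_0,a')\in S$, the class of $u$ in $\cN_a/\sum D_{w_i}\cN_a$ belongs to
a finitely generated $\cO_{X',a'}$-submodule which is stable under $sD_s$ and the
$D_{y_j}$.
\end{lem}

\begin{proof}
Filter $\cL=V_0\cD_X\cdot u$ by the order. Then $\gr\cL$ is a module over
$\cO_X[\zeta,\eta,\theta]$, where $\zeta,\eta,\theta$ are the symbols of
$D_w,D_y,sD_s$. The quotient $\gr\cL/s\gr\cL$ is the part of V-degree $0$ of the
bigraded module of $\cD_Xu$.

By theorem \ref{thm:LM}, the support of that bigraded module is lagrangian and lies
in $\{\theta=0\}$. Each of its components is thus the product of a conic lagrangian
variety of $T^*H$ with a coordinate axis of $T^*\C$. Hence, over $H$, the support of
$\gr\cL$ is contained in $\Lambda_H\times\{\theta=0\}$, for some closed conic
lagrangian variety $\Lambda_H\subset T^*H$.

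For generic $a\in S$, (\ref{eq:whit}) shows that $\zeta=0$ implies $\eta=0$ on the
fiber of $\Lambda_H$ at $a$. So $\gr\cL$ is finite over $\cO_X[\zeta]$ near $a$, and
our filtration of $\cL$ is good over $\cD_{X/X'}$. Over $a'$, the relative
characteristic variety lies in the image of $\Lambda_H$ in $T^*\C^q$, which is
closed, conic and isotropic. It therefore contains no non-zero conormal vector to a
sufficiently small sphere $\partial U$ centered at $w_0$ \cite[Prop. 8.3.12]{KS}.

The map from $\Gamma(\overline U\times\{a'\},\cL)$ to $\cN_a/\sum D_{w_i}\cN_a$
factors through the relative de Rham hypercohomology in degree $q$. So its image is
finitely generated. This image contains the class of $u$ and is stable under $sD_s$
and the $D_{y_j}$.
\end{proof}

\section{Propagation of regularity}

By a {\sl foliated manifold} we mean a submanifold $\Sigma$ of an open set of
$\dTX$, with a lagrangian foliation, which is locally equivalent by a canonical
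transformation to an open part of the following model:
$$\Sigma=\pi^{-1}(Y),\qquad Y=\{t_1=\dots=t_q=0\},\qquad
\text{with leaves }T^*_cX\ (c\in Y).$$
The maximally degenerated involutive manifolds are of this form near their
degeneracy locus, which is $T^*_YX$ in the model \cite[\S5]{L18}.

We work in the model, with coordinates $(x,t)$, and put $d=\dim Y=n-q$. The
bicharacteristics of $\Sigma$ are the fibers of
$$\varrho:\Sigma\to T^*Y,\qquad(x,0;\xi,\tau)\mapsto(x,\xi).$$

\begin{defin}
An irreducible subvariety $\Delta$ of $\Sigma$ is {\sl characteristic} if the
generic rank of $\varrho|_\Delta$ is less than $\dim\Delta$.
\end{defin}

If $\Sigma$ is a hypersurface, this means that $\Delta$ is a union of
bicharacteristics.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a foliated manifold, and let $\cM$ be a holonomic $\cE_X$-module
near $p\in\Sigma$ which is regular along each leaf. Assume that, for each irregular
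component $V\not\subset\Sigma$ of $\Ch(\cM)$, no characteristic component of
$V\cap\Sigma$ contains $p$.

Then $\cM$ is regular at $p$ along every lagrangian manifold contained in $\Sigma$.
In particular, it is regular at $p$ along the degeneracy locus.
\end{thm}

The assumption is empty if $\Ch(\cM)\subset\Sigma$, which is the case treated in
\cite[Corollary 5.3]{L18}.

\begin{proof}
By corollary \ref{cor:one}, no irregular component is contained in $\Sigma$. We now
write $V=\Ch^{\rm irr}(\cM)$, and shrink the neighborhood of $p$ so that no
component of $V\cap\Sigma$ is characteristic. Each component has dimension at least
$n-q=d$, and its image in $T^*Y$ is isotropic. So $V\cap\Sigma$ has pure dimension
$d$.

Put $\cM'=\cM_{\rm reg}$, $\cQ=\cM^\infty/\cM$ and $\cQ'=\cM^\infty/\cM'$. Write
$\Kos(\cdot)$ for $\Kos(t_1,\dots,t_q;\cdot)$. This is a functor to complexes of
modules over the commutant $\cA$ of $t_1,\dots,t_q$ in $\cE_X$, with cohomology
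supported by $\Sigma$. We shall prove that $\Kos(\cQ)\simeq\Kos(\cQ')$.

\medskip\noindent{\sl Step 1: reduction to generic points.}
Let $\cC$ denote the Godement resolution, an exact functor. Let $\widetilde\cM$ be
the subcomplex of $\cC\cM^\infty$ formed by the sections which belong to $\cC\cM$
outside $V$. As $\cM=\cM'$ outside $V$, it contains both $\cC\cM$ and $\cC\cM'$. The
quotients are $\Gamma_V\cC\cQ$ and $\Gamma_V\cC\cQ'$. Put
$$\cG=\Kos(\Gamma_V\cC\cQ),\qquad\cG'=\Kos(\Gamma_V\cC\cQ').$$
Both complexes have cohomology supported by $V\cap\Sigma$.

For a closed analytic subset $Z$ of $V\cap\Sigma$ we have
$\mathbb R\Gamma_Z\cG\simeq\Kos(\mathbb R\Gamma_Z\cQ)$. By theorem \ref{thm:KK}(3),
this complex is concentrated in degrees $\ge n-\dim Z-q=d-\dim Z$. Taking first
$Z=V\cap\Sigma$, and then $Z$ nowhere dense in it, we get
\begin{equation}\label{eq:depth}
\cH^j\cG=0\quad(j<0),\qquad\Gamma_Z\cH^0\cG=0\quad(\dim Z<d).
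\end{equation}
The same holds for $\cG'$.

It follows that $\Kos(\cM)$, $\Kos(\cM')$ and $\Kos(\widetilde\cM)$ have the same
cohomology in negative degrees. Moreover $\cH^0\Kos(\cM)$ and $\cH^0\Kos(\cM')$ are
subsheaves of $\cH^0\Kos(\widetilde\cM)$, namely the kernels of the maps to
$\cH^0\cG$ and $\cH^0\cG'$. These subsheaves coincide if the two morphisms
\begin{equation}\label{eq:maps}
\cH^0\Kos(\cM)\to\cH^0\cG',\qquad\cH^0\Kos(\cM')\to\cH^0\cG
\end{equation}
vanish. In proving that they do, (\ref{eq:depth}) allows us to discard a nowhere
dense analytic subset of $V\cap\Sigma$, locally and as often as necessary.

\medskip\noindent{\sl Step 2: the morphisms (\ref{eq:maps}) vanish.}
Let $\Delta$ be a component of $V\cap\Sigma$. The covector $\xi$ is not identically
zero on $\Delta$, since otherwise $\varrho$ would contract the orbits of $\C^*$. So
we may work near a point $p_0\in\Delta$ where $V\cap\Sigma$ is smooth, $\xi\ne0$,
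$\varrho|_\Delta$ is an immersion, and $\pi|_\Delta$ has constant rank. There
$\varrho(\Delta)$ is an open part of $T^*_BY$, where $B=\pi(\Delta)$.

Let $L=T^*_BX$. Then $V\cap L=\Delta$ near $p_0$, so $\cM$ is regular along $L$
outside $\Delta$, by theorem \ref{thm:KK}(1). By lemma \ref{lem:slice} and the
hypothesis on the leaves, $\cM$ is also regular along $L$ at the points of a dense
open subset of $\Delta$. The remaining points form an analytic set, which we
discard. Thus we may assume that both $\cM$ and $\cM'$ are regular along $L$ near
$p_0$.

Since $\xi\ne0$, a quantized canonical transformation of $T^*Y$, followed by a
change $s\mapsto s+\sum c_it_i$, gives coordinates $(y,s,t)$ with $p_0=(0;ds)$ and
$L=\{t=0,\ s=0,\ \eta=0\}$. Apply the partial Legendre transformation in $t$,
quantized so that $t_i=-D_{w_i}D_s^{-1}$, and then lemma \ref{lem:shear}. We obtain
coordinates $(w,y,s)$ in which:
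\begin{itemize}
\item $L$ is the conormal to $H=\{s=0\}$, and $\Ch(\cM)$ is in generic position at
$p_0$;
\item $\Kos(\cdot)$ is isomorphic to $\Kos(D_{w_1},\dots,D_{w_q};\cdot)$;
\item $\Delta$ is the cone over a submanifold $S\subset H$ on which $y$ is a system
of coordinates.
\end{itemize}
The last property holds because $\varrho|_\Delta$ is an immersion and $\dim\Delta=d$.
In these coordinates, the morphisms (\ref{eq:maps}) are linear over the differential
operators in $(y,s)$.

We claim that, at a point near $p_0$, a germ $v$ of $\cH^0\cG'$ satisfying
\begin{equation}\label{eq:eigen}
D_{y_j}v=0\ \text{ for all }j,\qquad(sD_s-\alpha)v=0\quad(\alpha\in\C)
\end{equation}
is zero. Indeed, by (\ref{eq:depth}), such germs form the lowest cohomology of
$$\Kos(D_y,sD_s-\alpha;\cG')\simeq
\mathbb R\Gamma_V\Kos(D_w,D_y,sD_s-\alpha;\cQ').$$
This complex is acyclic by corollary \ref{cor:kos}, because $\cM'$ is regular along
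$L$.

On the other hand, let $G\ne0$ be a finitely generated module over the local ring of
the $(y,s)$-space at a point of $\{s=0\}$, with commuting actions of $sD_s$ and the
$D_{y_j}$. Then $G$ contains a non-zero solution of (\ref{eq:eigen}) for some
$\alpha$. If the kernel of $s$ is non-zero, it is an integrable connection on
$\{s=0\}$ with the horizontal endomorphism $sD_s$, and we take a horizontal
eigenvector. Otherwise $G$ embeds in the regular meromorphic connection $G[1/s]$.
The latter contains such a solution, which we multiply by a power of $s$.

Let $\cN$ be the $\cD_X$-module attached to $\cM$ at $p_0$ by theorem
\ref{thm:KK}(4). It is regular along $H$, and every germ $u\in\cM_{p_0}$ comes from
a section of $\cN$. By lemma \ref{lem:GM}, at a generic point of $\Delta$ near
$p_0$, the image of $u$ in $\cH^0\cG'$ lies in a finitely generated module $G$ of
the kind just considered. The two preceding paragraphs force $G=0$. By
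(\ref{eq:depth}), the image of $u$ vanishes near $p_0$.

So the first morphism in (\ref{eq:maps}) is zero. This argument used only the
regularity of $\cM$ and $\cM'$ along $L$, and it applies equally to the second.

\medskip\noindent{\sl Step 3: conclusion.}
The subcomplexes $\Kos(\cC\cM)$ and $\Kos(\cC\cM')$ of $\Kos(\widetilde\cM)$ have no
cohomology in positive degrees. They have the same cohomology as
$\Kos(\widetilde\cM)$ in negative degrees, and the same image in degree $0$.
Consider the subcomplex of $\Kos(\widetilde\cM)$ which is everything in negative
degrees, is zero in positive degrees, and consists in degree $0$ of the cocycles
whose class lies in this common image. The truncations $\tau_{\le0}$ of our two
complexes map quasi-isomorphically to it.

Hence $\Kos(\cM)\simeq\Kos(\cM')$ in the derived category of $\cA$-modules,
compatibly with the morphisms to $\Kos(\cM^\infty)$. Taking cones, we get
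$\Kos(\cQ)\simeq\Kos(\cQ')$.

Now let $L\subset\Sigma$ be any lagrangian manifold through $p$. Locally
$L=\varrho^{-1}(\overline L)$, where $\overline L$ is a conic lagrangian submanifold
of $T^*Y$. There are commuting operators $P_1,\dots,P_d$ on $Y$ whose symbols
generate the ideal of $\overline L$. This is clear near the zero section, where
$\overline L$ is a conormal bundle, and follows elsewhere by a quantized canonical
transformation. These operators belong to $\cA$, so
$$\Kos(t,P;\cQ)\simeq\Kos(t,P;\cQ').$$
The right-hand side is acyclic, since $\cM'$ is regular. By corollary \ref{cor:kos},
$\cM$ is regular along $L$.
\end{proof}

\section{Applications and examples}

We return to the two questions of the introduction. The irregular components of a
$\cD_X$-module are those of its microlocalization on $\dTX$.

\begin{cor}\label{cor:points}
Let $\cN$ be a holonomic $\cD_X$-module which is regular along each point of a
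submanifold $Y$. Suppose that each irregular component meeting $T^*_YX$ is the
conormal to a subvariety $Z$ which is either contained in $Y$, or smooth and
transversal to $Y$ at the generic points of $Z\cap Y$. Then $\cN$ is regular along
$Y$.
\end{cor}

\begin{proof}
In the first case, $T^*_ZX\subset\pi^{-1}(Y)$. In the second, the intersection of
$T^*_ZX$ with $\pi^{-1}(Y)$ is the restriction of the bundle $T_Z^*X$ to $Z\cap Y$,
and $\varrho$ is injective on its fibers over the points of transversality. So
theorem \ref{thm:main} applies at each point of $T^*_YX\cap\dTX$.
\end{proof}

\begin{cor}\label{cor:granger}
Let $\cN$ be a holonomic $\cD_X$-module near $0\in\C^n$ which is regular along each
hyperplane through $0$. Let $\Sigma=\{\langle x,\xi\rangle=0\}$. Suppose that, for
each irregular component $V\not\subset\Sigma$, no component of $V\cap\Sigma$ meeting
$T^*_0X$ is invariant under the homotheties $(x,\xi)\mapsto(cx,\xi)$. Then $\cN$ is
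regular along the origin.
\end{cor}

\begin{proof}
The hypersurface $\Sigma$ is maximally degenerated. Its leaves are the conormals to
the hyperplanes through $0$, and its degeneracy locus is $T^*_0X$. Its
bicharacteristics are the orbits of $(x,\xi)\mapsto(cx,c^{-1}\xi)$. Apply theorem
\ref{thm:main}.
\end{proof}

\begin{ex}\label{ex:heat}
The set $T$ cannot be omitted from theorem \ref{thm:one}. On $\C^2$, consider the
module $\cN$ generated by a section $u$ with the equations of the heat kernel,
$$(D_x^2-D_t)u=0,\qquad(2tD_t+xD_x+1)u=0.$$
Its characteristic variety in $\dTX$ is the conormal to $\{t=0\}$. The only generic
slope is $1/2$, with $\chi_{1/2}=\theta^2-x^2\tau/4$, so $T=\{x=0\}$. With
$\vartheta=xD_x+tD_t$ we have
$$2\vartheta(2\vartheta+1)u=x^2D_tu .$$
Hence $\cN$ is regular along the origin, although it is not regular.
\end{ex}

\begin{ex}
In $\C^n$, let $Y=\{t=0\}$ and $Z=\{t=\psi(x)\}$, where
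$\psi=x_1^2+\dots+x_{n-1}^2$. For $n=2$, this is the geometry of Laurent's
counterexample \cite[\S6]{L18}. For $n\ge3$, the hypersurfaces are still tangent at
$0$, but corollary \ref{cor:points} shows that no counterexample has $T^*_ZX$ as its
only irregular component.

There are irregular modules to which this applies. Take the inverse image of the
module of example \ref{ex:heat} by $(x,t)\mapsto(\psi(x),t-\psi(x))$. Its only
component in $\dTX$ is $T_Z^*X$, which is irregular. Its restriction to a line $x=c$
with $\psi(c)=0$ is regular. By (\ref{eq:cauchy}), it is regular along each point of
$Y$.
\end{ex}

\begin{rem}
In codimension $q>1$, the condition of theorem \ref{thm:main} is not necessary. Let
$Y=\{t_1=t_2=0\}$, and let $\Ch^{\rm irr}(\cM)=V$ be the conormal to $\{t_1=0\}$.
Then $V\cap\pi^{-1}(Y)$ is characteristic. However, $V$ satisfies the condition for
$Y'=\{t_2=0\}$, and the conormals to the points of $Y'\setminus Y$ do not meet $V$.
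If $\cM$ is regular along the points of $Y$, the theorem for $Y'$ shows that it is
regular along every lagrangian manifold in $\pi^{-1}(Y)$.
\end{rem}

\section{Counterexamples}

We now show that theorem \ref{thm:main} is optimal when $\Sigma$ is a hypersurface.

\begin{prop}\label{prop:cex}
Let $L_1$ and $L_2$ be lagrangian manifolds which meet cleanly along a hypersurface
$\Delta$ of each of them. Let $V$ be a local branch of a lagrangian variety at a
generic point of $\Delta$, containing $\Delta$ and distinct from $L_1$ and $L_2$.
Near that point there is a holonomic module, supported in $V\cup L_1$, which is
regular along $L_1$ and is not regular along $L_2$ at any point of $\Delta$.
\end{prop}

\begin{proof}
By lemma \ref{lem:shear} and the Morse--Bott lemma, we may assume that $L_2$ and
$L_1$ are the conormals to $\{t=0\}$ and $\{t=x_1^2\}$. A transformation of the type
used in lemma \ref{lem:shear}, in the variable $x_1$ alone, then fixes $L_2$ and
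sends $L_1$ to the conormal to $B=\{t=x_1=0\}$.

Write $x=(x_1,x'')$. At a generic point of $\Delta$, the normalization of $V/\C^*$
has coordinates $(z,x'')$ in which $\Delta$ is $\{z=0\}$. Since $dt=v\,dx$ on $V$,
the function $x_1$ vanishes identically on $V$ only if $V=L_1$. Once this is
excluded, $t$ vanishes identically only if $V=L_2$. So we may assume that on $V$
$$x_1=z^m,\qquad t=\psi(z,x'')=z^k\cdot(\text{unit}).$$
Here $k>m$, because $v=0$ on $\Delta$. Thus $V$ is the conormal to the hypersurface
$Z$ with this parametrization.

On the covering $\widetilde X$ of $X$ with coordinates $(z,x'',t)$, put
$$f=\Bigl(\frac{x_1}{t-\psi}\Bigr)^{2m+1}.$$
The direct image of $\cO_{\widetilde X}[z^{-1},(t-\psi)^{-1}]e^f$ is a meromorphic
connection on $X$, hence a holonomic module. Let $\cN$ be the submodule generated by
the $z^je^f$, $0\le j<m$. It is $\cO_X$-coherent outside $Z\cup\{x_1=0\}$. A
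component of $\Ch(\cN)$ containing $\Delta$ is therefore the conormal to $Z$ or to
$B$. So $\Ch(\cN)\subset V\cup L_1$ near a generic point of $\Delta$.

\medskip\noindent{\sl Regularity along $B$.}
Let $\vartheta=x_1D_{x_1}+tD_t$ and $\psi_1=\partial\psi/\partial x_1$. A direct
computation gives
$$(\vartheta-b\,x_1D_t)e^f=0,\qquad b=(\psi-x_1\psi_1)/x_1 .$$
The function $b$ is holomorphic on $\widetilde X$ and divisible by $z$, since $k>m$.

Let $\mathcal R$ and $\widetilde{\mathcal R}$ be the rings generated by the vector
fields $x_1D_{x_1}$, $tD_t$, $x_1D_t$ over $\cO_X$ and $\cO_{\widetilde X}$
respectively. Then $\mathcal R\subset V_0\cD_X$ for the V-filtration along $B$, and
$F_i\widetilde{\mathcal R}=\sum_{j<m}F_i\mathcal R\,z^j$. On the graded module of
$\widetilde{\mathcal R}e^f$, the symbol of $\vartheta^m$ acts as that of
$b^m(x_1D_t)^m$, and $x_1$ divides $b^m$. Hence
$$\vartheta^mz^je^f\in\sum_{l<m}
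\bigl(F_{m-1}\mathcal R+x_1F_m\mathcal R\bigr)z^le^f .$$
As $x_1\in V_{-1}\cD_X$, it follows that $\theta^m$ annihilates the bigraded module
defined by these generators. So $\cN$ is regular along $B$.

\medskip\noindent{\sl Irregularity along $\{t=0\}$.}
Suppose that, near a point of $B$, the section $e^f$ is annihilated by an operator
$(tD_t)^N+P+tQ$, where $P$ and $Q$ are polynomials in $D_x$ and $tD_t$ of orders at
most $N-1$ and $N$. Fix $x''$, and let $z\to0$ along the curve $t=\psi-x_1\psi_1$.
Both $t$ and $t-\psi$ have order exactly $k$ in $z$ on this curve, and we have there
$$D_{x_1}f=0,\qquad D_{x''}f=O(|f|),\qquad|tD_tf|\asymp|f|,\qquad
|x_1^2f|\to\infty .$$

The ring generated by $t/(t-\psi)$ and $z^k/(t-\psi)$ over $\cO_{\widetilde X}$ is
stable under $x_1D_{x_1}$, $D_{x''}$ and $tD_t$. It contains the corresponding
logarithmic derivatives of $f$, and its elements are bounded on the curve. So a
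product of $j$ of the fields $D_{x_i}$, $tD_t$ applied to $f$ is
$O(|f|\,|x_1|^{-j})$. For $j\ge2$ this is $o(|f|^j)$. Expanding the derivatives of
$e^f$, we obtain on the curve
$$e^{-f}\bigl((tD_t)^N+P+tQ\bigr)e^f=(tD_tf)^N+o(|f|^N)\ne0,$$
a contradiction. The module $\cE_X\otimes_{\cD_X}\cN$ thus has the required
properties.
\end{proof}

\begin{thm}\label{thm:iff}
Let $\Sigma$ be a foliated hypersurface of an open set $\Omega\subset\dTX$, and let
$V$ be a closed lagrangian subvariety of $\Omega$, possibly singular. The following
are equivalent.
\begin{enumerate}
\item On every open subset of $\Omega$, every holonomic module $\cM$ with
$\Ch^{\rm irr}(\cM)\subset V$ which is regular along the leaves of $\Sigma$ is
regular along all lagrangian manifolds contained in $\Sigma$.
\item For each irreducible component $V_i\not\subset\Sigma$ of $V$, no irreducible
component of $V_i\cap\Sigma$ is a union of bicharacteristics.
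\end{enumerate}
If (2) fails for a component contained in the degeneracy locus, then (1) fails along
the degeneracy locus itself.
\end{thm}

\begin{proof}
Theorem \ref{thm:main} shows that (2) implies (1). Conversely, let $\Delta$ be a
component of $V_i\cap\Sigma$ which is a union of bicharacteristics. We work in the
model $\Sigma=\pi^{-1}(Y)$, near a generic point of $\Delta$. There
$V_i\cap\Sigma=\Delta=\varrho^{-1}(\overline\Delta)$, where $\overline\Delta$ is a
conic isotropic submanifold of $T^*Y$ of dimension $\dim Y-1$. Also, $\pi$ is a
submersion from $\Delta$ onto a submanifold $B$ of $Y$. Hence $\overline\Delta$ is a
hypersurface of $\overline L_1=T^*_BY$.

There is a conic lagrangian submanifold $\overline L_2$ of $T^*Y$ which meets
$\overline L_1$ cleanly along $\overline\Delta$. If $\overline\Delta$ lies in the
zero section, take the zero section. Otherwise, a canonical transformation makes
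$\overline L_1$ the conormal to $\{s=0\}$ and $\overline\Delta$ its part over
$\{s=y_1=0\}$. We then take the conormal to $\{s=y_1=0\}$.

Put $L_j=\varrho^{-1}(\overline L_j)\subset\Sigma$ for $j=1,2$, and apply
proposition \ref{prop:cex} to a local branch of $V_i$. We get a module $\cM$ which
is regular along $L_1=T^*_BX$ and is not regular along $L_2$ at any point of
$\Delta$. Since $L_1$ is not an irregular component, $\Ch^{\rm irr}(\cM)\subset V_i$.

By theorem \ref{thm:KK}(1), $\cM$ is regular along the leaves at the points of
$\Sigma\setminus\Delta$. By lemma \ref{lem:slice}, it is regular along the leaves at
the points of a dense open subset of $\Delta$. On a small neighborhood of a point of
this subset, $\cM$ contradicts (1). Finally, if $\Delta$ lies in the degeneracy
locus, then $L_2$ is that locus.
\end{proof}

\end{document}
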